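# Energy barriers of hypergraph product codes in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-correcting quantum memory needs an energy barrier that grows with its size. We prove that the barrier of a hypergraph product of any number of classical codes equals the smallest barrier in an explicit list of classical tensor product codes. The equality needs no sparsity assumption and has no additive constant. We then evaluate the barrier up to a constant factor for sparse products of expander codes and bounded-barrier codes, in any combination. For general factors the natural product formula is false. The barrier can be as small as the square root of the predicted value, and never smaller. It is not even multiplicative: two LDPC codes of length $N$ with linear distance and linear barrier can have a tensor product with barrier $O(N^{3/2})$.

***Introduction.***— Long quantum computations require error correction, and a memory that corrects itself would remove much of its cost. The four-dimensional toric code is such a memory [1]. It relies on an energy barrier: any sequence of single-qubit errors that ends in a logical operator must violate many checks along the way [2]. For most quantum low-density parity-check (LDPC) codes, the size of this barrier is unknown.

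Hypergraph product codes [3] are an exception. Zhao, Doherty and Kim [4] showed that the product of classical check matrices $H_1,H_2$ has barrier
$$\min\big(\Delta(H_1),\Delta(H_2),\Delta(H_1^T),\Delta(H_2^T)\big),\tag{1}$$
provided that these classical barriers exceed a threshold set by the sparsity of the code.

Products of three or more codes [5], which include the four-dimensional toric code, are less well understood. Soundness and confinement give lower bounds [6,7]. The strongest general result we know of is due to Zhao [8], who treated three- and four-dimensional LDPC products by means of the inequality
$$\Delta(H_1\boxtimes H_2)\ge\min(d_1,d_2).\tag{2}$$
Here $H_1\boxtimes H_2$ is the check matrix of the classical tensor product code, and $d_i$ is the distance of $H_i$. Eq. (2) is tight for factors with bounded barriers. For factors of length $N$ with linear barriers, it allows anything from $N$ to $N^2$. The natural guess, which to our knowledge originates in Ref. [8], is that the barrier has the order of
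$$\Gamma=\min\big(d_1\Delta(H_2),\,d_2\Delta(H_1)\big).\tag{3}$$
An analogous formula holds for balanced separators in products of graphs [9].

This paper gives three results. First, we reduce the barrier of every hypergraph product, in every dimension, exactly to barriers of classical tensor product codes [Theorem 1]. For two factors this removes the threshold in Ref. [4].

Second, we extend Eq. (2) to any number of factors, with an asymptotically optimal constant. We also show that the product formula has the correct order under a confinement condition [Theorem 2].

Third, we determine how far the product formula can fail. For LDPC factors,
$$\sqrt\Gamma\;\le\;\Delta(H_1\boxtimes H_2)\;\le\;O(\Gamma),\tag{4}$$
and both ends are attained up to constants [Theorem 3 and Corollary 1]. A polynomial failure persists when both factors have linear distance and linear barrier [Theorem 4].

***Energy barrier of codes.***— Vectors are binary, and $|\cdot|$ is the Hamming weight. A *path* is a sequence $x_0=0,x_1,\dots,x_F$ in which consecutive vectors differ in at most one bit. Given a check matrix $H$, the *energy* of $x$ is $|Hx|$, and the *height* of a path is its largest energy. Let $\Delta(H;x)$ be the least height of a path ending at $x$. The barrier $\Delta(H)$ is the minimum of $\Delta(H;x)$ over nonzero $x\in\ker H$.

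Translation by a codeword preserves energy, so paths can be concatenated:
$$\Delta(H;x+x')\le\max\big(\Delta(H;x),\Delta(H;x')\big)\qquad(x,x'\in\ker H).\tag{5}$$
The codewords of barrier at most $E$ therefore form a subspace.

For a CSS code, let $\Delta_Z$ be the minimum of $\Delta(H_X;z)$ over $z\in\ker H_X\setminus\operatorname{im}H_Z^T$, and define $\Delta_X$ symmetrically. The barrier over all Pauli paths is $\min(\Delta_X,\Delta_Z)$. Indeed, the energies of the $X$ and $Z$ parts of a Pauli path add, and at least one part ends in a nontrivial logical operator.

The matrix $H_1\boxtimes\dots\boxtimes H_p$ acts on $p$-dimensional arrays by applying $H_i$ to every line in direction $i$. Its kernel is $\bigotimes_i\ker H_i$, which has distance $\prod_i d_i$. For $p=2$, the energy of a matrix $Y$ is $|H_1Y|+|YH_2^T|$.

***Hypergraph products and their logical operators.***— Let $H_i:\mathbb F_2^{n_i}\to\mathbb F_2^{r_i}$, $i=1,\dots,D$, be arbitrary matrices. For $I\subseteq\{1,\dots,D\}$ set
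$$W_I=\bigotimes_{i\in I}\mathbb F_2^{n_i}\otimes\bigotimes_{j\notin I}\mathbb F_2^{r_j}.$$
The boundary map $\partial$ acts on $W_I$ as $\sum_{i\in I}H_i$, where $H_i$ acts on the $i$th factor and maps into $W_{I\setminus i}$. Let $\partial_p$ be its restriction to $\bigoplus_{|I|=p}W_I$. For $1\le p\le D-1$, the hypergraph product code of level $p$ has $H_X=\partial_p$ and $H_Z^T=\partial_{p+1}$ [5].

Write
$$H_I=\boxtimes_{i\in I}H_i,\qquad Q_I=\bigotimes_{j\notin I}\operatorname{coker}H_j .$$
By the Künneth formula, the space of logical-$Z$ classes is
$$\bigoplus_{|I|=p}\ker H_I\otimes Q_I,\tag{6}$$
and the $I$th summand has representatives in $W_I$. Call a set $I$ of size $p$ *active* if its summand is nonzero.

***Energy barrier of hypergraph product codes.***— The barrier of each logical class can be read off from Eq. (6).

**Theorem 1.** *Let $C_I^{\le E}$ be the space of codewords of $H_I$ with barrier at most $E$. The logical-$Z$ classes that have a representative of barrier at most $E$ form exactly the subspace*
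$$\bigoplus_{|I|=p}C_I^{\le E}\otimes Q_I .\tag{7}$$
*If the code has a logical qubit, then*
$$\Delta_Z=\min_{I\text{ active}}\Delta\big(\boxtimes_{i\in I}H_i\big),\qquad \Delta_X=\min_{I\text{ active}}\Delta\big(\boxtimes_{j\notin I}H_j^T\big).\tag{8}$$

*(1) Upper bound.*— Let $u$ be a tensor product of unit vectors in the spaces $\mathbb F_2^{r_j}$, $j\notin I$. Then $|\partial(x\otimes u)|=|H_Ix|$. A path to $c\in C_I^{\le E}$ thus gives a path of the same height to $c\otimes u$. The classes of these vectors span the space (7), so Eq. (5) shows that each class in it is reached at height at most $E$.

*(2) Lower bound.*— We extend the column summation of Ref. [4]. The extra observation is that it annihilates stabilizers, so we never have to move a path to a canonical representative. That move is where Ref. [4] needs sparsity.

Fix $I$ and $y=\bigotimes_{j\notin I}y_j$ with $y_j\in\ker H_j^T$. Let $\pi_yz$ be the array obtained from the component $z_I\in W_I$ by contracting each factor $j\notin I$ with $y_j$.

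**Lemma 1.** *The map $\pi_y$ sends paths to paths, vanishes on $\operatorname{im}\partial_{p+1}$, and satisfies $|H_I\pi_yz|\le|\partial z|$.*

*Proof.* Contraction sends a unit vector to a unit vector or to zero. It therefore preserves paths and does not increase weight. It also annihilates the image of $H_j$ for each $j\notin I$. The second claim follows because $(\partial v)_I=\sum_{j\notin I}H_jv_{I\cup j}$.

For $i\in I$,
$$(\partial z)_{I\setminus i}=H_iz_I+\sum_{j\notin I}H_j\,z_{(I\setminus i)\cup j}.$$
Contracting with $y$ leaves only $H_i\pi_yz$. Hence $|H_i\pi_yz|\le|(\partial z)_{I\setminus i}|$, and summing over $i\in I$ proves the inequality. ∎

*(3) Energy barrier.*— The space $\ker H_j^T$ is dual to $\operatorname{coker}H_j$. Choose a product basis $\{q_\alpha\}$ of $Q_I$ and the dual product basis $\{y_\alpha\}$. Let $z$ be a logical operator of barrier at most $E$, and let $\sum_\alpha c_\alpha\otimes q_\alpha$ be the $I$th component of its class. By Lemma 1, $c_\alpha=\pi_{y_\alpha}z$, and this codeword has barrier at most $E$. So the class lies in the space (7).

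That space is nonzero precisely when $\Delta(H_I)\le E$ for some active $I$, which gives $\Delta_Z$. Transposing every $H_i$ exchanges $X$ with $Z$ and replaces active sets by their complements, which gives $\Delta_X$. This proves Theorem 1. ∎

For the two factors $H_1,H_2^T$, Eq. (8) gives Eq. (1) for arbitrary matrices. It also specifies which terms enter. The pair $\Delta(H_1),\Delta(H_2)$ enters only if both kernels are nonzero, and likewise for the transposed pair.

***Energy barrier of tensor product codes.***— It remains to evaluate the classical barriers in Eq. (8). In Theorems 2 and 3 and Corollary 1, each factor has a nonzero kernel and column weights between $1$ and $w$. In particular $d_i\ge2$ and $1\le\Delta(H_i)\le wd_i$.

For $p\ge2$ factors, put $d=\prod_id_i$ and extend Eq. (3) to
$$\Gamma=d\,\min_i\frac{\Delta(H_i)}{d_i}.$$

**Theorem 2.** *Let $H=H_1\boxtimes\dots\boxtimes H_p$.*

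*(a) For all such factors,*
$$\max\Big(\frac{d}{\max_id_i},\ \max_i\Delta(H_i)\Big)\le\Delta(H)\le(1+pw)\,\Gamma .$$

*(b) Let $\rho>0$ and let $m_i\ge1$ be integers such that $|H_ix|\ge\rho|x|$ whenever $|x|\le m_i$. Then*
$$\Delta(H)\ge\frac{\rho}{6p}\prod_im_i .$$

The proof is in the Appendix. Part (a) adapts an entropy argument for product graphs [10]. Part (b) is a coding analogue of isoperimetric inequalities for such graphs [11]. Related small-set estimates for products of expanders appear in Refs. [12,13].

The constant in the first lower bound is asymptotically optimal. For $p$ open repetition codes of length $\ell$, it gives $\ell^{p-1}$, while flipping the bits in lexicographic order has height at most $\ell^{p-1}+\dots+\ell+1$.

Call $H_i$ *$\gamma$-confined* if there is an integer $m_i\ge\gamma d_i$ such that
$$|H_ix|\ge\gamma\,\frac{\Delta(H_i)}{d_i}\,|x|\qquad\text{whenever }|x|\le m_i .$$
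If all factors are $\gamma$-confined, Theorem 2 gives
$$\frac{\gamma^{p+1}}{6p}\,\Gamma\le\Delta(H)\le(1+pw)\,\Gamma .\tag{9}$$
Expander codes are confined with constant $\gamma$. So is every code with a bounded barrier, by taking $m_i=d_i-1$. For fixed $D$, Eqs. (8) and (9) thus determine the order of the quantum barrier whenever the matrices in Eq. (8) are LDPC and of these two kinds, in any combination.

***Failure of the product formula.***— When one factor is a repetition code, we can find the correct formula without assuming that the other factor is confined. Let $\Delta^{(s)}(H)$ be the barrier when each step may flip up to $s$ bits. Such barriers also appear in Ref. [14]; here $s$ may grow with the code size.

Let $G$ be any check matrix with kernel $\{0,\mathbf 1\}\subset\mathbb F_2^N$, and set
$$\eta=N\min_{0<|y|\le N/2}\frac{|Gy|}{|y|}.$$

**Lemma 2.** *Let $H$ be any matrix. Suppose a path for $H\boxtimes G$ has height at most $E$ and ends at $c\,\mathbf 1^T$. Then there is a sequence from $0$ to $c$ with steps of weight at most $1+2E/\eta$ and $H$-energies at most $E/N$.*

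*Proof.* At a given time, let $x_1,\dots,x_N$ be the columns of the array. Let $\mu$ be their bitwise majority, with ties set to $0$. Applying the definition of $\eta$ to each row gives
$$\sum_{j=1}^N\Big(|Hx_j|+\frac\eta N|x_j+\mu|\Big)\le E .$$
Some column therefore has both $|Hx_j|\le E/N$ and $|x_j+\mu|\le E/\eta$. Select one such column at each time. Since $\mu$ changes by at most one bit per step, the selected columns form the required sequence. ∎

**Theorem 3.** *With minima over integers $s\ge1$,*
$$\min_s\max\Big(N\Delta^{(s)}(H),\ \frac{\eta(s-1)}2\Big)\le\Delta(H\boxtimes G)\le\min_s\Big(N\Delta^{(s)}(H)+s\big(\Delta(G)+w\big)\Big).$$

*Proof.* For the lower bound, apply Lemma 2 to an optimal path of height $E$ and take $s=\lfloor1+2E/\eta\rfloor$.

For the upper bound, take an optimal $s$-step sequence $(x_t)$ for $H$ and an optimal path $(y_k)$ for $G$. Move from $x_t\mathbf 1^T$ to $x_{t+1}\mathbf 1^T$ through the arrays
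$$x_t\mathbf 1^T+(x_t+x_{t+1})\,y_k^T,$$
changing one bit at a time. At most $s$ rows have nonzero energy, and each has energy at most $\Delta(G)$. Every column equals $x_t$ or $x_{t+1}$, except for one column in transit. The columns therefore contribute at most $N\Delta^{(s)}(H)+ws$. ∎

Suppose $w=O(1)$ and $G$ consists of the edge checks of a path, a cycle or an expander graph. Then $\eta=\Theta(\Delta(G))$ and $\Delta(G)=O(N)$, so
$$\Delta(H\boxtimes G)=\Theta\Big(\min_s\big[N\Delta^{(s)}(H)+s\,\Delta(G)\big]\Big).\tag{10}$$
The two terms of Eq. (3) correspond to the endpoints of this minimization, where $s$ is $1$ or the distance of $H$. An intermediate $s$ can do much better.

**Corollary 1.** *For any two factors, $\Delta(H_1\boxtimes H_2)\ge\sqrt\Gamma$. There are LDPC families with $\Gamma\to\infty$ and $\Delta(H_1\boxtimes H_2)=O(\sqrt\Gamma)$.*

*Proof.* We have $\Gamma\le\min_id_i\cdot\max_i\Delta(H_i)$. By Theorem 2(a), each of the two numbers on the right is at most the barrier.

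For the example, attach a path to a bounded-degree expander on $m$ vertices, so that the resulting graph has $m^2$ vertices. Let $H_1$ consist of its edge checks, so that $d_1=m^2$. Every path to $\mathbf 1$ at some time has half of the expander flipped, and flipping the expander before the tail costs $O(m)$. Hence $\Delta(H_1)=\Theta(m)$. Flipping the whole expander in one step shows that $\Delta^{(m)}(H_1)\le1$.

Let $H_2$ be the open repetition code of length $m$. Then $\Gamma=\Theta(m^2)$, whereas Theorem 3 with $s=m$ gives a barrier of $O(m)$. ∎

***Failure of multiplicativity.***— In this example the barrier still has the order of $\Delta(H_1)\Delta(H_2)$, and the factors have barriers far below their distances. The next result removes both features.

**Theorem 4.** *For infinitely many $N$, there are check matrices $A,B$ with $N$ columns and $O(1)$ row and column weights, whose distances and barriers are all $\Theta(N)$, and for which*
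$$\Delta(A\boxtimes B)=O(N^{3/2}).$$

We build $A$ and $B$ from the two halves of one quantum code. The construction exploits the identity matrix in a product of mutually dual objects. That device is familiar from homological products [15] and from counterexamples to robust testability [16].

We use the following known result [17], in the form restated in Sec. 3 of Ref. [18]. There are constants $\alpha,\beta>0$ and an infinite family of LDPC CSS codes, on $n$ qubits and with at least one logical qubit, such that
$$|H_Xz|\ge\beta\|z\|\qquad\text{whenever }\|z\|\le\alpha n .$$
Here $\|z\|$ is the distance from $z$ to $\operatorname{im}H_Z^T$. The same holds with $X$ and $Z$ exchanged. A path to a nontrivial logical operator must pass through $\|z\|=\lfloor\alpha n\rfloor$, so $\Delta_X,\Delta_Z=\Omega(n)$, as noted in Ref. [19].

Two further lemmas are proved in the Appendix. The first removes redundant checks while keeping a linear barrier.

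**Lemma 3.** *For every $w$ and $\kappa>0$, there are $w'$ and $\kappa'>0$ such that the following holds for large $n$. Let $H$ have $n$ columns and row and column weights at most $w$. There is a matrix $H'$ with the same row space, independent rows, and row and column weights at most $w'$, such that every path of $H$-height at least $\kappa n$ has $H'$-height at least $\kappa'n$.*

**Lemma 4.** *Let $H_X,H_Z$ define a CSS code on $n$ qubits with at least one logical qubit. Suppose each has independent rows and row and column weights at most $w$. There are sets of qubits $S_X,S_Z$ and a nonzero $n\times n$ matrix $\Pi$ such that:*

1. *No nonzero vector of $\operatorname{im}H_Z^T$ vanishes on $S_Z$, and no nonzero vector of $\operatorname{im}H_X^T$ vanishes on $S_X$.*
2. *The columns of $\Pi$ lie in $\ker H_X$ and vanish on $S_Z$. Its rows lie in $\ker H_Z$ and vanish on $S_X$.*
3. *$\Delta(H_X\boxtimes H_Z;\Pi)\le6w^2n$.*

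*Proof of Theorem 4.* Apply Lemma 3 to both check matrices of the quantum codes above. We may then assume that each has independent rows and weights at most $w=O(1)$, and that $\Delta_X,\Delta_Z\ge\kappa n$ for a constant $\kappa>0$. Take $S_X,S_Z,\Pi$ from Lemma 4. Let $G$ consist of the edge checks of a bounded-degree expander on $n$ vertices, so that $\eta=\Omega(n)$.

Both classical codes have $N=n^2$ bits, labelled $(q,a)$ by a qubit $q$ and a vertex $a$.

- $A$ consists of $H_X\boxtimes G$ and the checks $x_{q,1}=0$ for $q\in S_Z$.
- $B$ consists of $H_Z\boxtimes G$ and the checks $x_{q,1}=0$ for $q\in S_X$.

*Barriers of the factors.* The codewords of $A$ are the arrays $c\,\mathbf 1^T$ with $c\in\ker H_X$ vanishing on $S_Z$. Nonzero such $c$ exist by property 2, and all of them are nontrivial logical operators by property 1.

Take a path of $A$-height $E$ to a nonzero codeword. Apply Lemma 2, and fill in each step of the resulting sequence one bit at a time. This gives
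$$\kappa n\le\frac En+w\Big(1+\frac{2E}{\eta}\Big),$$
so $E=\Omega(n^2)$. The barrier of an LDPC code is at most a constant times its distance, so both are $\Theta(N)$. The same argument applies to $B$.

*Barrier of the product.* For an $n\times n$ matrix $Y$, let $\widehat Y$ be the $N\times N$ matrix with entry $Y_{qq'}$ in position $((q,a),(q',a'))$. It satisfies all checks that come from $G$. Each factor has at most $n$ weight-one checks, and each of these is applied to $N$ lines. The energy of $\widehat Y$ under $A\boxtimes B$ is therefore at most
$$n^2\big(|H_XY|+|YH_Z^T|\big)+2n^3 .$$
Let $Y$ follow the path of property 3, along which this bound is $O(n^3)$. Changing one entry of $Y$ takes $n^2$ flips of $\widehat Y$, which raise the energy temporarily by $O(n^2)$. The resulting path has height $O(n^3)=O(N^{3/2})$. It ends at $\widehat\Pi$, which is a nonzero codeword by property 2. ∎

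Theorem 1 carries this separation over to quantum codes. Let $R$ be the full-rank check matrix of the open repetition code of length $N^2$, and take the level-2 product of $A,B,R^T,R^T$. Only $I=\{1,2\}$ is active, so
$$\Delta_Z=\Delta(A\boxtimes B),\qquad\Delta_X=\Delta(R\boxtimes R)=\Theta(N^2).$$
The quantum barrier is $O(N^{3/2})$. Now replace $A$ and $B$ by expander codes of length $N$. The distances and barriers of the factors change only by constant factors, but by Eq. (9) the quantum barrier becomes $\Theta(N^2)$. The lengths, distances and barriers of the four factors therefore do not determine the order of the barrier.

***Outlook.***— We reduced the barrier of every hypergraph product exactly to classical tensor product codes, evaluated it for confined factors, and found the full range of its deviation from the two-factor product formula. One exponent remains open. For two LDPC factors with linear barriers, the smallest possible product barrier lies between $\Omega(N)$ and $O(N^{3/2})$, and we have not closed this gap. Lifted and balanced products are also not covered, because Lemma 1 uses a tensor product over a field.

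## References

[1] R. Alicki, M. Horodecki, P. Horodecki and R. Horodecki, *On thermal stability of topological qubit in Kitaev's 4D model*, Open Syst. Inf. Dyn. **17**, 1 (2010).

[2] S. Bravyi and B. Terhal, *A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes*, New J. Phys. **11**, 043029 (2009).

[3] J.-P. Tillich and G. Zémor, *Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength*, IEEE Trans. Inf. Theory **60**, 1193 (2014).

[4] G. Zhao, A. C. Doherty and I. H. Kim, *On the energy barrier of hypergraph product codes*, arXiv:2407.20526.

[5] W. Zeng and L. P. Pryadko, *Higher-dimensional quantum hypergraph-product codes with finite rates*, Phys. Rev. Lett. **122**, 230501 (2019).

[6] E. T. Campbell, *A theory of single-shot error correction for adversarial noise*, arXiv:1805.09271.

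[7] A. O. Quintavalle, M. Vasmer, J. Roffe and E. T. Campbell, *Single-shot error correction of three-dimensional homological product codes*, PRX Quantum **2**, 020340 (2021).

[8] G. Zhao, *Improved energy barrier in higher-dimensional hypergraph product codes*, arXiv:2506.19219.

[9] I. Benjamini, O. Schramm and Á. Timár, *On the separation profile of infinite graphs*, arXiv:1004.0921.

[10] S. Diskin and W. Samotij, *Isoperimetry in product graphs*, arXiv:2407.02058.

[11] F. R. K. Chung and P. Tetali, *Isoperimetric inequalities for Cartesian products of graphs*, Combin. Probab. Comput. **7**, 141 (1998).

[12] A. Leverrier, J.-P. Tillich and G. Zémor, *Quantum expander codes*, FOCS 2015.

[13] I. Dinur, T.-C. Lin and T. Vidick, *Expansion of high-dimensional cubical complexes with application to quantum locally testable codes*, FOCS 2024.

[14] A. C. Yuan, *Optimal codes in $D\ge3$ dimensions*, arXiv:2612.02151.

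[15] S. Bravyi and M. B. Hastings, *Homological product codes*, arXiv:1311.0885.

[16] P. Valiant, *The tensor product of two codes is not necessarily robustly testable*, RANDOM 2005; O. Goldreich and O. Meir, *The tensor product of two good codes is not necessarily robustly testable*, Inf. Process. Lett. **112**, 351 (2012).

[17] I. Dinur, M.-H. Hsieh, T.-C. Lin and T. Vidick, *Good quantum LDPC codes with linear time decoders*, arXiv:2206.07750, Theorem 3.8 and Corollary 3.10.

[18] A. Anshu, N. P. Breuckmann and C. Nirkhe, *NLTS Hamiltonians from good quantum codes*, arXiv:2206.13228.

[19] T.-C. Lin, A. Wills and M.-H. Hsieh, *Geometrically local quantum and classical codes from subdivision*, arXiv:2309.16104.

[20] L. H. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. **55**, 961 (1949).

## Appendix

### Proof of Theorem 2

*Upper bound in (a).* Let $i$ attain the minimum in $\Gamma$. Let $v$ be a tensor product of minimum-weight codewords of the other factors, so that $|v|=d/d_i$. If $(x_t)$ is an optimal path for $H_i$, then $x_t\otimes v$ has energy at most $\Delta(H_i)|v|$. Consecutive arrays differ in at most $|v|$ bits, and each flip changes the energy by at most $pw$. The height is at most
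$$(\Delta(H_i)+pw)\,|v|\le(1+pw)\,\Gamma .$$

*Lower bounds in (a).* Consider any path to a nonzero codeword. Restricting it to a line in direction $i$ on which that codeword is nonzero shows that its height is at least $\Delta(H_i)$.

The codeword has weight at least $d$, so the path contains an array of weight $s=\lceil d/e\rceil$. Let $\xi=(\xi_1,\dots,\xi_p)$ be a uniformly random point of its support. Let $\ell_i$ be the weight of the line through $\xi$ in direction $i$. With $\mathsf S$ denoting Shannon entropy, the chain rule and monotonicity under conditioning give
$$\ln s=\mathsf S(\xi)\ge\sum_i\mathsf S\big(\xi_i\mid(\xi_j)_{j\ne i}\big)=\sum_i\mathbb E\ln\ell_i .$$

Let $b_i$ count the lines in direction $i$ whose weight lies strictly between $0$ and $d_i$. Each such line violates a check, so the energy is at least $\sum_ib_i$. Counting a line once through each of its points gives
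$$b_i=s\,\mathbb E\big[\mathbb 1_{\ell_i<d_i}/\ell_i\big].$$
For all $t>0$ we have $t\,\mathbb 1_{t>1}\ge e\ln t$. Taking $t=d_i/\ell_i$,
$$\sum_id_ib_i\ge es\sum_i\mathbb E\ln\frac{d_i}{\ell_i}\ge es\ln\frac ds=:g(s).$$

Now $g(d/e)=d$ and $g'(d/e)=0$, while $|g''|\le e^2/d$ on $[d/e,\infty)$. Since $d\ge4$,
$$g(s)\ge d-\frac{e^2}{2d}>d-1.$$
The sum $\sum_id_ib_i$ is an integer, so it is at least $d$. Hence $\sum_ib_i\ge d/\max_id_i$.

*Part (b).* Put $M=\prod_im_i$. The hypothesis forces $m_i<d_i$, so every path to a nonzero codeword contains an array of weight
$$s=\max(1,\lfloor M/e\rfloor)\ge M/6 .$$
It suffices to show that this array has energy at least $\rho s/p$. This is immediate for $s=1$, so assume $s\le M/e$.

Let $T$ be the set of support points whose line in direction $i$ has weight greater than $m_i$ for every $i$. Deleting the $i$th coordinate maps $T$ onto a set $T_i$ of size at most $s/m_i$. The Loomis–Whitney inequality $|T|^{p-1}\le\prod_i|T_i|$ [20] gives
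$$|T|^{p-1}\le\frac{s^p}{M}\le\frac{s^{p-1}}e\le\big(s(1-1/p)\big)^{p-1}.$$
So at least $s/p$ support points lie on a line to which the hypothesis applies. Each such line has energy at least $\rho$ times its weight, and the claim follows. ∎

### Proof of Lemma 3

Delete the zero rows of $H$, leaving $r\le wn$ rows. If $r<\kappa n$, no path has height $\kappa n$, and any basis chosen among the rows will do. Assume $r\ge\kappa n$.

Let $h$ be the binary entropy in nats. Fix $0<\delta\le\min(1/4,\kappa/w)$ so small that $34w^2h(2\delta)\le1/16$, and put
$$q=\lceil1/\delta\rceil,\qquad\nu=\lceil33\,h(2\delta)\,r\rceil .$$
For large $n$ we have $w^2\nu/r\le1/16$ and $w\le\delta r$.

One flip changes the energy by at most $w$. Every path of height at least $\kappa n$ therefore contains a vector whose syndrome $\sigma$ satisfies
$$\delta r\le|\sigma|\le2\delta r.\tag{11}$$
There are at most $e^{h(2\delta)r}$ such syndromes.

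We construct new checks in $\nu$ rounds. In each round, draw $q$ row indices independently and uniformly, and add the corresponding rows. Keep the sum unless

- (i) it lies in the span of the sums already kept, or
- (ii) one of its indices was drawn in at least $q^2$ earlier rounds.

The following probability bounds hold conditionally on all earlier rounds.

For (i), note that a subspace of dimension at most $\nu$ contains at most $w^2\nu$ rows of $H$. Indeed, those rows are spanned by at most $\nu$ of them, whose supports cover at most $w\nu$ columns, and each column meets at most $w$ rows. Given the first $q-1$ draws, event (i) forces the last row into such a subspace. Its probability is at most $w^2\nu/r\le1/16$.

For (ii), at most $\nu/q$ indices have been drawn in $q^2$ or more rounds. Its probability is thus at most $\nu/r\le1/16$.

Fix $\sigma$ satisfying Eq. (11). A vector with this syndrome violates the drawn sum with probability
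$$\frac{1-(1-2|\sigma|/r)^q}2\ge\frac{1-e^{-2}}2>\frac38 .$$
In each round, a sum is therefore both kept and violated with conditional probability at least $1/4$. The number of such rounds stochastically dominates a binomial variable with parameters $\nu$ and $1/4$. By the Chernoff bound, it is below $\nu/8$ with probability at most $e^{-\nu/32}$.

Since $e^{h(2\delta)r-\nu/32}<1$, there is an outcome in which every syndrome satisfying Eq. (11) violates at least $\nu/8$ kept sums. These sums are linearly independent. Complete them to a basis of the row space using rows of $H$, and call the result $H'$.

The row weights of $H'$ are at most $qw$. Each original row occurs in at most $q^2$ kept sums, so the column weights are at most $(q^2+1)w$. Every path under consideration has $H'$-height at least $\nu/8\ge4h(2\delta)\kappa n$. ∎

### Proof of Lemma 4

Let $r_X,r_Z$ be the numbers of rows, so that $r_X+r_Z<n$. Choose a set $S_Z$ of $r_Z$ columns on which $H_Z$ is invertible.

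A vector of $\operatorname{im}H_X^T$ lies in $\ker H_Z$, so it is zero if it is supported in $S_Z$. Hence $H_X$ keeps full row rank after the columns in $S_Z$ are deleted. We can thus choose a set $S_X$ of $r_X$ columns, disjoint from $S_Z$, on which $H_X$ is invertible. Property 1 follows from the invertibility of these two submatrices.

For $P\in\{X,Z\}$, let $\Lambda_P$ be the matrix that restricts a vector to $S_P$, and put $U_P=\Lambda_P^T(H_P\Lambda_P^T)^{-1}$. Then
$$H_PU_P=\mathbf I,\qquad U_PH_P\Lambda_P^T=\Lambda_P^T,\qquad\Lambda_ZU_X=0,\qquad\Lambda_XU_Z=0 .$$
Define
$$\Pi=\mathbf I_n+H_Z^TU_Z^T+U_XH_X .\tag{12}$$
The last two terms have total rank at most $r_X+r_Z<n$, so $\Pi\ne0$. Using $H_XH_Z^T=0$, term by term,
$$
\begin{aligned}
H_X\Pi&=H_X+0+H_X=0, &\qquad \Pi H_Z^T&=H_Z^T+H_Z^T+0=0,\\
\Lambda_Z\Pi&=\Lambda_Z+\Lambda_Z+0=0, &\qquad \Pi\Lambda_X^T&=\Lambda_X^T+0+\Lambda_X^T=0 .
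\end{aligned}
$$
This is property 2.

For property 3, let $f(Y)=|H_XY|+|YH_Z^T|$. This function is subadditive and satisfies $f(Y)\le2w|Y|$. Eq. (12) writes $\Pi$ as a sum of fewer than $2n$ rank-one matrices of three kinds.

- The diagonal unit matrices have $f\le2w$.
- Let $g^T$ be a row of $H_Z$ and $u$ the matching column of $U_Z$. Then $H_Xg=0$ and $|H_Zu|=1$, so $f(gu^T)=|g|\le w$.
- Let $g^T$ be a row of $H_X$ and $u$ the matching column of $U_X$. Then $H_Zg=0$ and $|H_Xu|=1$, so $f(ug^T)\le w$.

Each of these matrices has at most $wn$ nonzero entries. Add them one after another, one entry at a time. At any moment, the completed matrices contribute at most $4wn$ to $f$, and the unfinished one contributes at most $2w^2n$. The height of this path to $\Pi$ is at most $6w^2n$. ∎
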